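\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short analysis of First Fit\\ for bin packing with cardinality constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In bin packing with cardinality constraints, a bin holds at most $k$ items of total size at most $1$. D\'osa and Epstein determined the asymptotic competitive ratio of First Fit for every $k\geq 2$, and its absolute competitive ratio for $k\leq 4$, by a long analysis with separate weights for many ranges of $k$. We give a short, self-contained proof of their theorem. For all $k\geq 4$, the upper bound is a convex combination of three inequalities whose coefficients do not depend on $k$. The additive term that we obtain is smaller than $1$, and all the lower bounds come from one construction.
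\end{abstract}

\section{Introduction}

An instance of bin packing with cardinality constraints (BPCC) consists of an integer $k\geq 2$ and a list $L$ of items with sizes in $(0,1]$. The items are to be distributed among as few bins as possible, where a bin may hold at most $k$ items, of total size at most $1$. An online algorithm must place each item before it sees the next one. First Fit (FF) places it into the earliest bin that can accept it under both constraints, and opens a new bin if there is none.

We write $FF(L)$ and $OPT(L)$ for the numbers of bins used by FF and by an optimal solution. The absolute competitive ratio of FF is the supremum of $FF(L)/OPT(L)$, and its asymptotic competitive ratio is the upper limit of this quotient as $OPT(L)$ tends to infinity. An item and its size are denoted by the same letter. For a set of items $X$, its total size is $s(X)$, and if $w$ is a weight function, its total weight is $w(X)$.

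Without cardinality constraints, the ratio of FF is $1.7$, both asymptotically \cite{JDUGG74} and absolutely \cite{DS13}. For BPCC, Krause, Shen, and Schwetman \cite{KSS75} proved an asymptotic upper bound of $2.7-2.4/k$. D\'osa and Epstein \cite{DE14} showed that the exact asymptotic ratio is
\[
R_k=\begin{cases}
\frac52-\frac2k & \text{for } 2\leq k\leq 4,\\[2pt]
\frac83-\frac8{3k} & \text{for } 4\leq k\leq 10,\\[2pt]
\frac{27}{10}-\frac3k & \text{for } k\geq 10,
\end{cases}
\]
and that for $k=2,3,4$ the absolute ratio is $R_k$ as well. These results were published in \cite{DE18,BDE16}; our comparisons refer to the text of \cite{DE14}. Epstein \cite{E21} later analyzed FF for items of size at most $\frac12$. Other online algorithms do better than FF for large $k$, where the best possible ratio tends to $2$ \cite{BCKK04,DE14,BBDEL17}. We do not revisit the results of \cite{DE14} on algorithms other than FF.

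In this paper we reprove the theorem on FF in full (Theorem~\ref{main}). The proof in \cite{DE14} defines separate weights for $k=4$, $k=5$, $6\leq k\leq 8$, $k=9$, $10\leq k\leq 19$, and $k\geq 20$. In the last three ranges, the weight of an item also depends on its bin in an optimal solution. Our main observation is that $k$ can be removed from the analysis. Suppose that $M$ bins of FF have fewer than $k$ items, and that they contain $n$ items in total. Then $FF(L)\leq OPT(L)+M-n/k$. The expression $M-tn$ is linear in $t$, so it suffices to bound it at $t=\frac14$, $\frac1{10}$, and $0$, and to interpolate. Each of the three bounds needs one function of the item size and a few lines of verification. The additive terms improve as a by-product (see Table~\ref{bounds}).

Several ingredients are borrowed. Treating the bins with $k$ items separately goes back to \cite{KSS75}. The exchange of smallest items in Lemma~\ref{shift} is used in \cite{DE14} for certain bins when $k\geq 9$; we apply it to all bins with fewer than $k$ items. Of our three weight functions, $u$ is the function of \cite{DE14} for $k=4$, and $v$ is the classical function of \cite{JDUGG74}, treated as in \cite{Sgall14}. The function $w$ is a variant of the weights of \cite{DE14} for $k=10$ that depends on sizes only. The argument for $k=3$ extends one that \cite{DE14}, following \cite{BoDE12}, uses in a special case. Our bad inputs streamline those of \cite{JDUGG74,DE14}, and the geometrically decreasing perturbations are taken from there. No earlier result is assumed in the proofs.

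The lower bounds are proved in Section~\ref{lower}, and the upper bounds in Section~\ref{upper}.

\begin{table}[h!]
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{||c|c|c|c|c|c||}
\hline\hline
\mbox{Value of } k & 2,3,4 & 5 & 6,7,8 & 9 & \geq 10\\ \hline
\mbox{additive term in \cite{DE14}} & 0 & 4 & 8 & 7 & 5\\ \hline
\mbox{additive term here} & 0 & <1 & <1 & <1 & <1\\
\hline\hline
\end{array}
\]
\caption{\label{bounds} Upper bounds on $FF(L)-R_k\cdot OPT(L)$.}
\end{table}

\section{Lower bounds}\label{lower}

Let $N$ be a positive multiple of $k$, let $\eps=\frac1{20}$, and let $\delta=\eps^N/k$. For $q\in\{3,4,6\}$, a \emph{raised} $q$-item of index $p$ has size $\frac1q+\eps^p$, and a \emph{lowered} $q$-item of index $p$ has size $\frac1q-2\eps^p$. For $1\leq p<N$, the \emph{block} $F_{q,p}$ consists of one raised $q$-item of index $p$ and $q-2$ lowered $q$-items of index $p+1$. Its total size is below $1$, and
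\begin{equation}\label{block}
s(F_{q,p})+\Big(\frac1q-2\eps^{p+1}\Big)=1+\eps^p\big(1-2(q-1)\eps\big)>1 .
\end{equation}
The block $F^*_{4,p}$ is obtained from $F_{4,p}$ by merging its two lowered items into one item, also of index $p+1$. It satisfies (\ref{block}) too.

For each $p=1,\ldots,N-1$ we take the $f$ blocks listed below, which have $h$ items in total. The parameter $g$ is the number of optimal bins per index.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{||c|l|c|c|c||}
\hline\hline
\mbox{Value of } k & \mbox{blocks for one value of } p & f & h & g\\ \hline
2\leq k\leq 4 & F_{3,p} & 1 & 2 & 2\\ \hline
4\leq k\leq 10 & F_{4,p} \mbox{ and } F^*_{4,p} & 2 & 5 & 3\\ \hline
k\geq 10 & \mbox{two copies of } F_{6,p} \mbox{ and five copies of } F_{3,p} & 7 & 20 & 10\\
\hline\hline
\end{array}
\]
The input $L$ starts with $(kg-g-h)N\geq 0$ items of size $\delta$. The blocks follow one after another, sorted by decreasing $q$, and for equal $q$ by increasing $p$. It ends with $gN$ items of size $\frac12+\delta$.

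\begin{proposition}\label{lb}
This input has $OPT(L)=gN$ and $FF(L)=R_k\cdot gN-f$. Hence the asymptotic competitive ratio of FF is at least $R_k$.
\end{proposition}
\begin{proof}
We first split the items of each index $p$ into $g$ groups, each of total size at most $\frac12-\eps^p$. Let $1<p<N$. In the first row of the table there are two such items, and each forms a group. In the second row, the merged item forms a group, and the other four items form two pairs, each with one raised item and one lowered item. In the third row there are ten $6$-items, two of them raised, and ten $3$-items, five of them raised. We pair $6$-items with $3$-items so that no pair has two raised items. For $p=1$ and $p=N$ we use the same groups, with the missing items omitted.

Add an item of size $\frac12+\delta$ to each of the $gN$ groups. No group now has more than $k$ items, and $(k-1)gN-h(N-1)$ places remain, which is enough for the items of size $\delta$. Each resulting bin has total size at most $1-\eps^N+k\delta=1$. As $gN$ items are larger than $\frac12$, this packing is optimal.

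FF packs the items of size $\delta$ into $(kg-g-h)N/k$ bins of $k$ items each. Every item that arrives after a block $F_{q,p}$ or $F^*_{4,p}$ has size at least $\frac1q-2\eps^{p+1}$ (with $q=4$ in the latter case), so by (\ref{block}) it does not fit together with that block. No block has more than $k$ items. Therefore each block occupies one bin, and so does each of the last $gN$ items. In total,
\[
FF(L)=\frac{(kg-g-h)N}{k}+f(N-1)+gN=\Big(2+\frac fg-\frac{g+h}{gk}\Big)gN-f ,
\]
and in each row of the table the coefficient of $gN$ is $R_k$.
\end{proof}

\section{Upper bounds}\label{upper}

Fix an input $L$ and an optimal solution, and let $m=OPT(L)$. A bin of FF that ends with $j$ items is a \emph{$j$-bin}, and it is \emph{non-full} if $j<k$. The following claim is the only property of FF that we use.

\begin{claim}\label{ff}
If $C$ is a non-full bin and $x$ is an item of a later bin, then $s(C)+x>1$.
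\end{claim}
\begin{proof}
When $x$ was packed, $C$ existed and had fewer than $k$ items, so $x$ was rejected because of its size. The total size of $C$ did not decrease afterwards.
\end{proof}

\subsection{The cases $\boldsymbol{k=2,3}$}

Call the item of a $1$-bin \emph{single}. By Claim~\ref{ff}, a single item and any other non-full bin have total size above $1$, whichever comes first. In particular, no optimal bin contains two single items.

\begin{proposition}\label{small}
For $k=2,3$ we have $FF(L)\leq R_k\cdot m$.
\end{proposition}
\begin{proof}
Give weight $\frac1j$ to each item of a $j$-bin, so that the total weight is $FF(L)$. For $k=2$, every optimal bin has weight at most $1+\frac12=R_2$.

Let $k=3$. Call an optimal bin \emph{rich} if it consists of a single item and two items of $2$-bins, and \emph{poor} if it has no single item. A rich bin has weight $2$, a poor bin has weight at most $\frac32$, and any other bin has weight at most $1+\frac12+\frac13=R_3$. Since $2+\frac32<2R_3$, it suffices to assign distinct poor bins to the rich bins.

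Let $\{z,a,b\}$ be rich, where $z$ is single. As $z+a+b\leq 1$, the items $a$ and $b$ are in different $2$-bins. Say that the earlier one is $\{a,a'\}$. Claim~\ref{ff} gives $a+a'+b>1\geq z+a+b$, so $a'>z$. Thus $a'$ is not in the bin $\{z,a,b\}$, and it does not fit with any single item other than $z$. Its optimal bin is therefore poor, and we assign that bin to $\{z,a,b\}$. Two different rich bins yield two different items $a_1',a_2'$ with $a_1'+a_2'>z_1+z_2>1$, so they are assigned different poor bins.
\end{proof}

\subsection{The case $\boldsymbol{k\geq 4}$}

Let $M$ be the number of non-full bins, let $L'$ be the set of their items, and let $n=|L'|$. All other bins of FF have $k$ items, and $|L|\leq km$. Hence
\begin{equation}\label{reduce}
FF(L)=M+\frac{|L|-n}{k}\leq m+M-\frac nk .
\end{equation}

From now on we multiply all sizes by $12$, so that \emph{bins have capacity $12$}. An item is \emph{huge} if its size exceeds $6$. A set $B$ of items is \emph{feasible} if $s(B)\leq 12$, regardless of its cardinality. A non-empty set $X$, feasible or not, is \emph{saturated} if $s(X)+\min X>12$.

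\begin{lemma}\label{shift}
Let $\omega$ be a positive weight function on $(0,12]$, let $c>0$, and let $\alpha,\beta\geq 0$. Suppose that $\omega(B)\leq\alpha|B|+\beta$ for every feasible set $B$, and $\omega(X)\geq c$ for every saturated set $X$. Then $c(M-1)<\alpha n+\beta m$.
\end{lemma}
\begin{proof}
The optimal solution splits $L'$ into $m$ feasible sets, so $\omega(L')\leq\alpha n+\beta m$. We show that $\omega(L')>c(M-1)$. This is clear if all non-full bins are saturated. Otherwise, let $C_1,\ldots,C_r$ be the unsaturated ones in the order of FF, and let $x_i$ be a smallest item of $C_i$. For $i<r$, Claim~\ref{ff} gives
\[
s(C_i)+x_i\leq 12<s(C_i)+x_{i+1},
\]
so $x_{i+1}>x_i$. Form $X_i$ from $C_i$ by replacing $x_i$ with $x_{i+1}$. Then $X_i$ is saturated, because
\[
s(X_i)+\min X_i\geq s(X_i)+x_i=s(C_i)+x_{i+1}>12 .
\]
The sets $X_1,\ldots,X_{r-1}$ and the $M-r$ saturated non-full bins are $M-1$ disjoint saturated subsets of $L'$. None of them contains the item $x_1$, whose weight is positive.
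\end{proof}

\subsubsection{Three weight functions}

In each of the next three lemmas we verify the two conditions of Lemma~\ref{shift}. A huge item will always have weight $c$, so only saturated sets $X$ without huge items need to be checked. For such a set, let $x$ and $y$ be a smallest and a largest item. The inequality $s(X)+x>12$ and the bound $y\leq 6$ show that
\begin{equation}\label{sat}
|X|\geq 2;\qquad \mbox{if $|X|=2$, then $x>3$ and $y>4$};\qquad \mbox{if $|X|=3$, then $y>3$}.
\end{equation}

\begin{lemma}\label{four}
$4(M-1)<n+4m$.
\end{lemma}
\begin{proof}
Let $u$ be equal to $1$ on $(0,3]$, to $2$ on $(3,6]$, and to $4$ on $(6,12]$. A feasible set $B$ has either a huge item and at most one other item larger than $3$, or no huge item and at most three items larger than $3$. In both cases $u(B)\leq|B|+4$. By (\ref{sat}), a saturated set without huge items has weight at least $2+2$, $1+1+2$, or $1+1+1+1$.
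\end{proof}

\begin{lemma}\label{inf}
$10(M-1)<17m$.
\end{lemma}
\begin{proof}
Let $v(a)=10$ for $a>6$, and $v(a)=a+b(a)$ otherwise. The \emph{bonus} $b(a)$ is $0$ on $(0,2]$, $\frac{a-2}2$ on $(2,4]$, and $1$ on $(4,6]$.

Let $B$ be feasible. If it has no huge item, then at most five of its items have positive bonuses, and $v(B)\leq 12+5$. If it has a huge item, then the other items have total size below $6$, so at most two of them have positive bonuses. One bonus is at most $1$, and two positive bonuses sum to at most $\frac{6-4}{2}=1$. Thus $v(B)\leq 10+6+1$.

Let $X$ be saturated, without huge items. If $x>4$, then two of its items have weights above $5$. Otherwise, two of its items have bonuses of at least $\frac{x-2}2$, and $v(X)\geq s(X)+x-2>10$.
\end{proof}

\begin{lemma}\label{ten}
$10(M-1)<n+14m$.
\end{lemma}
\begin{proof}
Define $w$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
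\begin{array}{c|cccccccc}
a & (0,2] & (2,\frac52] & (\frac52,3] & (3,\frac72] & (\frac72,4] & (4,5] & (5,6] & (6,12]\\ \hline
w(a) & a & 2a-2 & 3 & 4 & 2a-3 & a+1 & 6 & 10
\end{array}
\]
This function is non-decreasing and continuous except at $3$ and $6$, and $a\leq w(a)\leq a+1$ for $a\leq 6$. Moreover,
\begin{equation}\label{pair}
w(a)+w(6-a)\leq 7\qquad\mbox{for } 0<a<3 .
\end{equation}
Indeed, on $(0,1]$, $[1,2]$, $[2,\frac52]$, and $[\frac52,3)$ this sum equals $a+6$, $a+(7-a)$, $(2a-2)+(9-2a)$, and $3+4$, respectively.

Let $B$ be feasible. We show that $w(B)\leq|B|+14$. If $B$ has no huge item, then $w(B)\leq s(B)+|B|\leq|B|+12$. Otherwise, let $A$ be the set of its other items. Then $s(A)<6$, and we need $w(A)\leq|A|+5$.
\begin{itemize}
\item If $|A|\leq 1$, then $w(A)\leq 6|A|\leq|A|+5$.
\item If $|A|=2$, then $w(A)\leq 7$ by monotonicity and (\ref{pair}), applied to the smaller item.
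\item If $|A|\geq 3$, then $w(A)\leq s(A)+2<8$, since at most two items of $A$ are larger than $2$.
\end{itemize}

Let $X$ be saturated, without huge items. If $x\leq\frac52$, then $w(x)\geq 2x-2$, and so $w(X)\geq s(X)+x-2>10$. If $x>\frac52$, then every item has weight at least $3$, and we use (\ref{sat}).
\begin{itemize}
\item If $|X|\geq 4$, then $w(X)\geq 12$.
\item If $|X|=3$, then $w(X)\geq 3+3+4$.
\item If $|X|=2$, then $w(X)\geq 4+6$ when $y\geq 5$, and $w(X)\geq 5+5$ when $x\geq 4$. In the remaining case, $2x+y>12$ gives $\frac72<x<4<y<5$, and $w(X)=(2x-3)+(y+1)>10$.
\end{itemize}
Thus $w(X)\geq 10$ in all cases.
\end{proof}

\subsubsection{The asymptotic bound}

\begin{theorem}\label{main}
For every $k\geq 2$ and every input $L$ we have $FF(L)<R_k\cdot OPT(L)+1$, and the asymptotic competitive ratio of FF is exactly $R_k$. For $k=2,3,4$, the absolute competitive ratio of FF is also $R_k$.
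\end{theorem}
\begin{proof}
By Proposition~\ref{lb}, both ratios are at least $R_k$, and Proposition~\ref{small} gives the upper bounds for $k=2,3$. Let $k\geq 4$. Lemmas \ref{four}, \ref{ten}, and \ref{inf} state that
\[
M-tn<\rho m+1
\]
holds for $(t,\rho)=(\frac14,1)$, $(\frac1{10},\frac75)$, and $(0,\frac{17}{10})$. It therefore holds for every convex combination of these points. The segment between the first two lies on the line $\rho=\frac53-\frac83t$, and the segment between the last two lies on the line $\rho=\frac{17}{10}-3t$. The point $(\frac1k,R_k-1)$ is on the first segment for $4\leq k\leq 10$, and on the second for $k\geq 10$. By (\ref{reduce}),
\[
FF(L)\leq m+M-\frac nk<R_k\cdot m+1 .
\]
For $k=4$ this reads $FF(L)<2m+1$, and since $FF(L)$ is an integer, $FF(L)\leq 2m$.
\end{proof}

\end{document}
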